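\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\arabic*.}, ref={\arabic*}}
\usepackage{thmtools}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Boone-Higman conjecture fails for lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

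\begin{abstract}
By means of ordered permutation groups, recursion theory, and symbolic dynamics, we show that the Boone-Higman conjecture is false for lattice-ordered groups. We construct a metabelian $\ell$-group on three generators that has solvable word problem and embeds into \emph{no} finitely generated simple $\ell$-group with solvable word problem, hence into no finitely presented simple one. In the positive direction, we prove that every finitely generated, recursively presented $\ell$-group embeds into a finitely presented $\ell$-group whose word problem has the same Turing degree. The counterexample can therefore be chosen finitely presented. As an application, we obtain a finitely presented $\ell$-group with solvable word problem whose free product with $\Z$ has unsolvable word problem.
\end{abstract}
\maketitle

\section{Introduction}

The search for algebraic counterparts of algorithmic properties has accompanied the theory of infinite groups for more than sixty years. We recall only the steps that bear on our results, and refer to \cite{BBMZ} for the rest of the story.

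Kuznetsov \cite{Kuz} noticed that finitely presented simple groups have solvable word problem, and Higman \cite{Hig} identified the finitely generated subgroups of finitely presented groups with the recursively presented ones. Clapham \cite{Cla} showed that Higman's embedding can be made to preserve the solvability of the word problem. Boone and Higman \cite{BH} then proved that a finitely generated group has solvable word problem exactly when it embeds into a simple subgroup of a finitely presented group, and Thompson \cite{Tho} showed that the simple group can be taken \emph{finitely generated}. The \emph{Boone-Higman conjecture} asserts that it can be taken \emph{finitely presented}. A proof has been announced in the recent preprint \cite{OAI}.

A parallel theory has been developed in the presence of a lattice order. A \emph{lattice-ordered group}, or \emph{$\ell$-group}, is a group, not necessarily Abelian, with a lattice order invariant under multiplication on both sides. We set $|x|=x\vee x^{-1}$. Since $\ell$-groups form a variety in the language $\{\cdot,{}^{-1},1,\wedge,\vee\}$, one can speak of homomorphisms, generators, presentations, and word problems; from now on these always refer to the full language. The kernels of homomorphisms are the normal convex $\ell$-subgroups, called \emph{ideals}. A non-trivial $\ell$-group is \emph{simple} if its only proper ideal is $\{1\}$, and an $\ell$-group is \emph{metabelian} if it has an Abelian ideal with Abelian quotient.

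Holland and McCleary \cite{HM} solved the word problem for free $\ell$-groups, while Glass and Gurevich \cite{GG} found a finitely presented $\ell$-group for which it is unsolvable. The analogue of Higman's theorem was obtained by Glass and Marra \cite{GM} for Abelian $\ell$-groups, and by Glass \cite{G06} in general. The result closest to ours is again due to Glass \cite{G08}: a finitely generated $\ell$-group has solvable word problem if and only if it embeds into a simple $\ell$-subgroup of a finitely presented $\ell$-group. This leaves open whether the simple $\ell$-group can be chosen finitely generated or finitely presented, that is, whether Thompson's theorem and the Boone-Higman conjecture hold for $\ell$-groups. As far as we know, neither question has been decided before. For groups with a computable left order, Darbinyan and Steenbock \cite{DS} proved that Thompson's theorem does hold.

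We answer both questions in the negative. The obstruction comes from the fact that, in an action on a chain, the word problem only detects configurations lying in a single orbit. In our example, deciding whether two points of prescribed kinds can be close to each other, possibly in \emph{different} orbits, would separate two recursively inseparable sets. Inside a finitely generated simple $\ell$-group, a finite covering argument turns this question into an instance of the word problem. Inseparable sets have been used to similar ends by Miller \cite{Mil}, for quotients of groups, and by Darbinyan \cite{Dar}, for orderable groups without computable orders. In our setting the order is part of the language, so it is computable as soon as the word problem is solvable.

After collecting some tools in \Cref{sec:actions}, in \Cref{sec:example} we construct a metabelian $\ell$-group $G_0$ on three generators and solve its word problem (\Cref{p:wp}). In \Cref{sec:obstruction} we prove that $G_0$ embeds into no finitely generated simple $\ell$-group with solvable word problem (\Cref{t:main}). The same argument shows that free products do not preserve the solvability of the word problem (\Cref{p:free-product}), which bears on a question of Powell and Tsinakis \cite[Problem 1.36]{BGKM}; see \Cref{r:PT}. The last two sections make these counterexamples finitely presented. In \Cref{sec:pictures} we enforce a recursive presentation by local rules in the plane. In \Cref{sec:fp} we deduce Clapham's theorem for $\ell$-groups (\Cref{t:clapham}), which strengthens the embedding theorem of \cite{G06} and does not depend on it, and we apply it to $G_0$ (\Cref{c:fp}).

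Standard facts on $\ell$-groups can be found in \cite{Darnel,G99}, and those on recursion theory in \cite{Rog}.

\section{Actions on chains}\label{sec:actions}

The automorphisms of a chain $\Omega$ form an $\ell$-group $\Aut(\Omega)$ under the pointwise order. They act on the left, and $\supp(g)$ is the set of points moved by $g$. Two elements $g,h\ge1$ satisfy $g\wedge h=1$ exactly when their supports are disjoint. An \emph{action} of an $\ell$-group $E$ is a homomorphism $E\to\Aut(\Omega)$. Products of chains are ordered lexicographically, with the first coordinate dominant. We use the following classical facts (see \cite{Hol} and \cite{Darnel,G99}).
\begin{enumerate}[label=(F\arabic*), ref=F\arabic*]
\item\label{F1} Every $\ell$-group has a faithful action.
\item\label{F2} If $M$ is a maximal (proper) convex $\ell$-subgroup of $E$, then the left cosets of $M$ form a chain, on which $E$ acts by multiplication.
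\item\label{F3} The convex $\ell$-subgroup generated by a set of positive elements consists of the $x$ such that $|x|$ lies below a finite product of them.
\end{enumerate}

We say \emph{term} for a term in the language of $\ell$-groups, and \emph{word} for one in the language of groups.

\begin{definition}
A \emph{pattern} is a finite non-empty set $W$ of words. We set $W^+=1\vee\bigwedge_{w\in W}w$. When the letters are interpreted in $\Aut(\Omega)$, we say that $W$ \emph{occurs} at $p\in\Omega$ if $wp>p$ for all $w\in W$.
\end{definition}

\begin{lemma}\label{l:basic}
\mbox{}\begin{enumerate}
\item\label{l:basic:1} $W^+$ moves $p$ if and only if $W$ occurs at $p$.
\item\label{l:basic:2} From a term $t$ one can compute patterns $W_1,\dots,W_k$ such that, in every $\ell$-group, $t=1$ if and only if $W_1^+=\dots=W_k^+=1$.
\item\label{l:basic:3} A finitely generated, recursively presented, simple $\ell$-group has solvable word problem.
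\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate. For Item 2, use the distributive laws to write $|t|=|t|\vee1$ as a join of terms $W_i^+$. Item 3 is Kuznetsov's argument. The equalities $t=1$ can be enumerated, and so can the inequalities $t\neq1$, because $t\ne1$ exactly when the additional relation $t=1$ makes all generators trivial.
\end{proof}

\begin{lemma}\label{l:component}
Let $c,g\in\Aut(\Omega)$ satisfy $c\wedge gc^{-1}=1$, and let $p\in\supp(c)$. On the convex hull of $\{g^kp\mid k\in\Z\}$, the map $c$ agrees with $g$ and has no fixed points.
\end{lemma}

\begin{proof}
The set $\supp(c)$ is invariant under $c$ and is fixed pointwise by $gc^{-1}$. Hence $g=c$ on $\supp(c)$, and $g^kp=c^kp$ for all $k$. If $c^kp\le x<c^{k+1}p$, then $cx\ge c^{k+1}p>x$.
\end{proof}

The last lemma of this section expands on the well-known fact that an element disjoint from its conjugate by $\sigma\ge1$ is infinitely smaller than $\sigma$ (see \cite[Section 2]{G08}). It is needed only in \Cref{sec:fp}.

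\begin{lemma}\label{l:layers}
Let $\sigma\in\Aut(\Omega)$ and let $\cA\subseteq\Aut(\Omega)$ be closed under conjugation by $\sigma^{\pm2}$, with $|a|\le\sigma$ for all $a\in\cA$. Let $K$ be the group generated by $\cA$, and suppose that $U=\bigcup_{a\in\cA}\supp(a)$ is disjoint from $\sigma U$. If $q\in U$, then
\[
\dots<\sigma^{-1}Kq<Kq<\sigma Kq<\sigma^2Kq<\cdots.
\]
Moreover, $K$ preserves $\sigma^nKq$ for even $n$ and fixes it pointwise for odd $n$.
\end{lemma}

\begin{proof}
The set $U$ is invariant under $K$ and $\sigma^2$. So $Kq\subseteq U$, and $K$ fixes $\sigma^nU$ pointwise for odd $n$. The claim for even $n$ holds because $\sigma^2$ normalizes $K$. If $q'\in Kq$, then $q'<\sigma q'$, since some $a\in\cA$ moves $q'$. As $K$ fixes $\sigma q'$, we obtain $Kq=Kq'<\sigma q'$. Thus $Kq<\sigma Kq$.
\end{proof}

\section{A metabelian \texorpdfstring{$\ell$}{l}-group with solvable word problem}\label{sec:example}

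Fix disjoint recursively enumerable sets $A,B\subseteq\{2,3,\dots\}$ that are \emph{recursively inseparable}: no recursive set contains $A$ and is disjoint from $B$. Enumerate $A$ and $B$ together, at most one number per stage and without repetitions, and let $\tau(e)$ be the stage at which $e\in A\cup B$ appears. By slowing down the enumeration we may assume that $\tau(e)\ge e$. We set $N_e=10^{\tau(e)}$ for $e\in A\cup B$, and $P_e=\{0,e,2e\}$ for every $e\ge1$. Following the familiar device of spreading data sparsely along a wreath product \cite{NN}, we define
\[
D=P_1\cup\bigcup_{e\in A}(N_e+P_e).
\]
The sets in this union are the \emph{blocks} of $D$, and $\tau(e)$ is the \emph{stage} of $N_e+P_e$.

\begin{lemma}\label{l:blocks}
A block of stage $t$ is at distance greater than $2t$ from every other block. The only three-term arithmetic progressions in $D$ are its blocks.
\end{lemma}

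\begin{proof}
A block of stage $t$ lies in $[10^t,10^t+2t]$, and the blocks preceding it lie in $[0,2\cdot10^{t-1}]$. This gives the first claim. Let $x<y<z$ be a progression in $D$, with $z$ in a block of stage $t$. Then $y\ge z/2>2\cdot10^{t-1}$, so $y$ is in the same block. Hence $y-x=z-y\le2t$, and $x$ is in that block too.
\end{proof}

Let $\omega$ be an infinite positive element of a totally ordered Abelian group extending $\Z$, for instance of an ultrapower of $\R$. For $\nu\in\{1,2,\dots\}\cup\{\omega\}$ and $Q\subseteq\Z$, we denote by $\Omega(\nu,Q)$ the chain $(\Z+\Z\nu)\times\Z$ with the automorphisms
\[
f(\gamma,k)=(\gamma+1,k),\qquad g(\gamma,k)=(\gamma+\nu,k),\qquad a(\gamma,k)=(\gamma,k+\mathbf{1}_Q(\gamma)),
\]
where $\mathbf{1}_Q$ is the characteristic function of $Q$. Notice that $1\le a\le f\le g$.

\begin{definition}
Let $\Omega_1=\Omega(\omega,D)$ and, for $e\ge2$, let
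\[
\Omega_e=\begin{cases}\Omega(N_e,P_e)&\text{if }e\in B,\\ \Omega(\omega,P_e)&\text{otherwise.}\end{cases}
\]
We denote by $G_0$ the $\ell$-subgroup of $\prod_{e\ge1}\Aut(\Omega_e)$ generated by $f,g,a$.
\end{definition}

The point of the construction is that a short term cannot distinguish a large integer $N_e$ from $\omega$.

\begin{proposition}\label{p:wp}
$G_0$ is metabelian and has solvable word problem.
\end{proposition}

\begin{proof}
Each element of $G_0$ acts on $\Omega_e$ as $(\gamma,k)\mapsto(\gamma+\delta_e,k+\theta_e(\gamma))$ for some $\delta_e$ and some function $\theta_e$. Sending it to $(\delta_e)_e$ defines a homomorphism with Abelian kernel and Abelian image. So $G_0$ is metabelian.

By \Cref{l:basic}, it remains to decide whether a given pattern $W$ occurs in some $\Omega_e$. Let $n\ge1$ bound the length of its words. The \emph{view} from $\gamma$ in $\Omega(\nu,Q)$ records, for all integers $|i|,|j|\le n$, the sign of $i+j\nu$ and whether $\gamma+i+j\nu\in Q$; in the latter case we call $(i,j)$ a \emph{mark}. The view from $\gamma$ effectively determines whether $W$ occurs at $(\gamma,k)$. Thus it suffices to compute the finite set of all views of all the $\Omega_e$. We make three observations.

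First, if $e\in B$ and $\tau(e)>n$, then $\Omega_e$ has the same views as $\Omega(\omega,P_e)$. Indeed, both $\nu=N_e$ and $\nu=\omega$ satisfy $\nu>2e+2n$. For any such $\nu$, the sign of $i+j\nu$ is that of $j$ when $j\neq0$, and all marks of a view have the same $j$. Hence the sets of marks are the sets $\{(i,j)\mid |i|\le n,\ l+i\in P_e\}$ with $l\in\Z$ and $|j|\le n$ fixed, and these do not depend on $\nu$.

Second, the $\Omega_e$ with $e>2n$ all have the same views. By the first observation and the inequality $\tau(e)\ge e$, these are the views with the signs just described and at most one mark.

Third, let $D_n$ be the union of $P_1$ and the blocks of stage at most $n$. By \Cref{l:blocks}, a view of $\Omega_1$ with a mark coming from a block $N_e+P_e$ of stage greater than $n$ has no marks from other blocks. So it is a view of $\Omega(\omega,P_e)$, which is $\Omega_e$ because $e\in A$. For the same reason, the views of $\Omega_1$ from the remaining points are exactly those of $\Omega(\omega,D_n)$.

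Therefore we only need the views of $\Omega(\omega,D_n)$ and, for $2\le e\le2n+1$, those of $\Omega(N_e,P_e)$ or of $\Omega(\omega,P_e)$, according to whether or not $e$ has entered $B$ by stage $n$. This finite list is computable from $n$. In each of its members the set $Q$ is finite, so all views can be computed.
\end{proof}

For $e\ge1$ we set
\[
h_e=a\wedge f^{-e}af^{e}\wedge f^{-2e}af^{2e},\qquad\text{and}\qquad u=h_1.
\]
In $\Omega(\nu,Q)$, the element $h_e$ sends $(\gamma,k)$ to $(\gamma,k+1)$ if $\gamma+P_e\subseteq Q$, and fixes it otherwise. In particular $1<u\le g$, and $u$ moves only the points $(0,k)$ of $\Omega_1$.

\begin{lemma}\label{l:witnesses}
\mbox{}\begin{enumerate}
\item\label{l:witnesses:A} If $e\in A$, there is $q\in G_0$ such that $1\le q\le g$ and $u\le q^{-1}h_eq$.
\item\label{l:witnesses:B} If $e\in B$, there is $c\in G_0$ such that $h_e\le c$, $c\wedge u=1$, and $c\wedge gc^{-1}=1$.
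\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. Let $q=f^{N_e}\wedge g$. On $\Omega_1$ we have $q=f^{N_e}$, and the inequality holds there because $N_e+P_e\subseteq D$. On the other chains $u$ is trivial.

Item 2. Let $N=N_e$ and $c=(f^{N+1}g^{-1}\vee1)^N\wedge g$. In $\Omega(\nu,Q)$ we have $c=g$ if $\nu\le N$, and $c=1$ otherwise. Hence $c\wedge gc^{-1}=1$ and $c\wedge u=1$. Since $e\notin A$, \Cref{l:blocks} shows that $h_e$ is non-trivial only on $\Omega_e$, where $h_e\le g=c$.
\end{proof}

\section{Maximal convex \texorpdfstring{$\ell$}{l}-subgroups and simplicity}\label{sec:obstruction}

Let $G_0\to E$ be a homomorphism. We keep the same names for the elements of $G_0$ and their images. For $s\in E$ we define
\[
b(s)=1\vee\big(s^{-1}us\wedge s^{-1}g^2\wedge g^2s\big).
\]
By \Cref{l:basic}\eqref{l:basic:1}, in any action of $E$,
\begin{equation}\label{eq:b}
p\in\supp(b(s))\iff sp\in\supp(u)\ \text{ and }\ g^{-2}p<sp<g^2p.
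\end{equation}

\begin{lemma}\label{l:near}
\mbox{}\begin{enumerate}
\item\label{l:near:A} Let $e\in A$ and let $q$ be as in \Cref{l:witnesses}. In any action of $E$, if $o\in\supp(u)$, then $qo\in\supp(h_e)$ and $o\le qo\le go$.
\item\label{l:near:B} If $e\in B$, then $h_e\wedge b(s)=1$ for every $s\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. We have $h_eqo\ge quo>qo$ and $1\le q\le g$.

Item 2. Take a faithful action of $E$, a point $p\in\supp(h_e)$, and $c$ as in \Cref{l:witnesses}. Then $c$ moves $p$, so by \Cref{l:component} it moves every point between $g^{-2}p$ and $g^2p$. Since $c\wedge u=1$, all these points are fixed by $u$. By \eqref{eq:b}, $b(s)$ fixes $p$.
\end{proof}

\begin{proposition}\label{p:obstruction}
If $u$ lies outside some maximal convex $\ell$-subgroup $M$ of $E$, then some finitely generated $\ell$-subgroup of $E$ has unsolvable word problem.
\end{proposition}

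\begin{proof}
Consider the action given by \eqref{F2} and let $o$ be the coset $M$. Then $M$ fixes $o$, and $o<uo\le go$. The convex $\ell$-subgroup generated by $M$ and $u$ is $E$. By \eqref{F3}, there are $n\ge1$ and $m_1,\dots,m_{n+1}\in M$ such that
\[
g\le m_1um_2u\cdots m_num_{n+1}.
\]
Set $s_1=m_1$ and $s_{j+1}=s_jum_{j+1}$. Then $s_1o=o$, $s_{j+1}o=s_juo$, and $s_{n+1}o\ge go$. So the intervals $[s_jo,s_juo]$, for $j=1,\dots,n$, cover $[o,go]$. Let
\[
b=b(s_1^{-1})\vee\dots\vee b(s_n^{-1}).
\]
We claim that $b$ moves every $p\in[o,go]$. Choose $j$ such that $p'=s_j^{-1}p$ lies in $[o,uo]$. Every point of this interval is moved by $u$. Moreover, $p$ and $p'$ both lie in $[o,go]$, so
\[
g^{-2}p\le g^{-1}o<p'<g^2o\le g^2p.
\]
The claim now follows from \eqref{eq:b}.

By the claim and \Cref{l:near}\eqref{l:near:A}, $h_e\wedge b\ne1$ for all $e\in A$. By \Cref{l:near}\eqref{l:near:B} and distributivity, $h_e\wedge b=1$ for all $e\in B$. Hence $\{e\mid h_e\wedge b\neq1\}$ is not recursive. Since the term $h_e$ is computable from $e$, the $\ell$-subgroup generated by $f,g,a,b$ has unsolvable word problem.
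\end{proof}

We can now show that Thompson's theorem and the Boone-Higman conjecture both fail for $\ell$-groups.

\begin{theorem}\label{t:main}
The $3$-generated metabelian $\ell$-group $G_0$ has solvable word problem and embeds into no finitely generated simple $\ell$-group with solvable word problem. In particular, it embeds into no finitely presented simple $\ell$-group, and into no finitely generated simple $\ell$-subgroup of a finitely presented $\ell$-group.
\end{theorem}

\begin{proof}
The first assertion is \Cref{p:wp}. Let $E\supseteq G_0$ be finitely generated and simple. By finite generation, the union of a chain of proper convex $\ell$-subgroups of $E$ is proper, so maximal ones exist. Their intersection is invariant under conjugation, hence it is a proper ideal, hence it is trivial. Thus one of them omits $u$, and \Cref{p:obstruction} shows that $E$ has unsolvable word problem. The last sentence follows from \Cref{l:basic}\eqref{l:basic:3}, because a finitely generated $\ell$-subgroup of a finitely presented $\ell$-group is recursively presented.
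\end{proof}

\begin{remark}
There is no conflict with \cite{G08}, where the simple $\ell$-group is not required to be finitely generated. By \Cref{p:obstruction}, when that theorem is applied to $G_0$, the resulting simple $\ell$-group has no maximal convex $\ell$-subgroup at all.
\end{remark}

\begin{proposition}\label{p:free-product}
Let $\mathcal{V}$ be a variety of $\ell$-groups and let $K\in\mathcal{V}$ be finitely generated and contain $G_0$. The free product of $K$ and $\Z$ in $\mathcal{V}$ has unsolvable word problem.
\end{proposition}

\begin{proof}
Let $E$ be the free product and $s$ the positive generator of $\Z$. By \Cref{l:near}\eqref{l:near:B}, $h_e\wedge b(s^{-1})=1$ for $e\in B$. Let $e\in A$ and let $q\ge 1$ be as in \Cref{l:witnesses}. There is a homomorphism $E\to K$ that is the identity on $K$ and sends $s$ to $q$. It maps $h_e\wedge b(s^{-1})$ to $h_e\wedge b(q^{-1})\in G_0$. By \Cref{l:near}\eqref{l:near:A} and \eqref{eq:b}, the latter moves $qo$ for $o=(0,0)\in\Omega_1$. So $\{e\mid h_e\wedge b(s^{-1})\ne1\}$ separates $A$ from $B$.
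\end{proof}

\section{Presentations enforced by local rules}\label{sec:pictures}

Throughout this section and the next, $G$ is a finitely generated, recursively presented $\ell$-group. We describe a labelling of the plane in which a single wire checks all relations of $G$. The computation is spread out so thinly that any other labelling obeying the same local rules contains at most one of its events. This use of sparseness is due to Jeandel and Vanier \cite{JV}, and counter machines driven by a signal bouncing in a cone appear in the work of Salo and T\"orm\"a \cite{ST}. The additional feature here is that lines and wire carry elements of an $\ell$-group.

\subsection{The program}

Let $F$ be the free $\ell$-group on $p_1,p_2$, and let $S=G\times F$. Since $F$ has solvable word problem \cite{HM}, the word problem of $S$ is recursively enumerable and Turing reducible to that of $G$.

\begin{lemma}\label{l:partners}
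There are generators $s_1,\dots,s_m\ge1$ of $S$, with $m\ge 2$, and elements $r_1,\dots,r_m$ given by words in them, with the following property. For every $i$ and all elements $\gamma\ge1$ and $\eta$ of any $\ell$-group, some homomorphism defined on $S$ sends $s_i$ to $\gamma$ and $r_i$ to $\eta$.
\end{lemma}

\begin{proof}
Take the pairs $(x\vee1,p\vee1)$, where $p\in\{p_1^{\pm1},p_2^{\pm1}\}$ and $x$ is $1$, a generator of $G$, or the inverse of one. By the identity $x=(x\vee1)(x^{-1}\vee1)^{-1}$, they generate $S$, and $(1,p_1)$, $(1,p_2)$ are words in them. If $s_i=(x\vee1,p\vee1)$, let $r_i=(1,p')$, where $p'\in\{p_1,p_2\}$ is different from $p^{\pm1}$. As $p,p'$ freely generate $F$, we can project onto $F$ and then send $p$ to $\gamma$ and $p'$ to $\eta$.
\end{proof}

Consider a register $h$, initially equal to $1$, and the following \emph{instructions}: the \emph{multiplications} $h\mapsto hs_j^{\pm1}$, the \emph{truncation} $h\mapsto h\wedge1$, and the \emph{reset} $h\mapsto1$. A reset is \emph{legal} if $h\le1$ just before it. A sequence of instructions can also be run in any $\ell-$group $K$, with a tuple $s'_1,\dots,s'_m\in K$ in place of $s_1,\dots,s_m$.

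\begin{lemma}\label{l:program}
There is a computable infinite sequence of instructions such that:
\begin{enumerate}
\item\label{l:program:1} All resets are legal for $s'_1,\dots,s'_m\in K$ if and only if $s_i\mapsto s'_i$ extends to a homomorphism $S\to K$.
\item\label{l:program:2} In the run in $S$, for every $i$, each multiplication is executed infinitely often with $h=r_i$ just before it, and infinitely often with $h=r_i$ just after it.
\end{enumerate}
\end{lemma}

\begin{proof}
We interleave finite routines of two kinds, each beginning and ending with $h=1$. By \Cref{l:basic}\eqref{l:basic:2}, $S$ is presented by the relations $\bigwedge_{w\in W}w\le1$ that hold in it, and these can be enumerated. For each of them, a routine computes $\bigwedge_{w\in W}w$ by means of the identity $h\wedge w=(hw^{-1}\wedge1)w$, and then resets. This gives Item 1. A routine of the second kind spells $r_i$ or $r_is_j^{\mp1}$, multiplies by $s_j^{\pm1}$, and then undoes all these multiplications. Repeating each of these infinitely often gives Item 2.
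\end{proof}

Counter machines compute all recursive functions \cite{Min}. So the sequence is produced by a non-halting machine with finitely many states and $k$ counters, initially zero, of the following form. The state and the set of vanishing counters determine the next state and the change, by $-1$, $0$, or $1$, of each counter. Each instruction has \emph{exactly one} \emph{output state}, which emits it, leaves the counters unchanged, and has a fixed successor. Uniqueness is achieved by keeping a return address in an additional counter.

We code the counters by prime exponents, as in \cite{Min}. Let $\pi_1,\dots,\pi_k$ be distinct primes, $P$ their product, and $N>(2m+2)P$ an integer coprime to $P$. If $\kappa_j(n)$ is the value of the $j$-th counter at step $n\ge0$, we set
\[
T_n=d\,N^n\,\pi_1^{\kappa_1(n)}\cdots\pi_k^{\kappa_k(n)},
\]
where the positive integer $d$ will be chosen shortly. The residue of $T_n$ modulo $dP$ tells which counters vanish. The ratio $T_{n+1}/T_n$ exceeds $2m+2$, is determined by the state and the vanishing counters, and equals $N$ in an output state.

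\subsection{Pictures}

For $-1\le i\le m$, let $L_i$ be the line $X=iY$ in $\R^2$. The $n$-th \emph{round} is a path of two segments from $(0,T_n)$ to $(0,T_{n+1})$. If step $n$ emits a multiplication, it is a \emph{right round} and turns at $(2mT_n,2T_n)\in L_m$. Otherwise it is a \emph{left round} and turns at $(-2T_n,2T_n)\in L_{-1}$. The \emph{wire} is the union of all rounds and of the half-line $X=2m(Y-T_0)$, $Y\le T_0$. It is the graph $X=\varphi(Y)$ of a piecewise linear function with finitely many slopes. Each slope is $2m$, is $-2$, or lies in $(-1,0)\cup(0,1)$. So no piece of the wire is parallel to a line $L_i$.

The \emph{vertices} are the points where the wire meets the lines. Each is the product of some $T_n$ with one of finitely many rational vectors independent of $d$, and we choose $d$ so that all vertices lie in $\Z^2$. The vertices cut the wire into open \emph{edges}. Two \emph{initial edges} precede $(0,T_0)$; they are separated by a vertex on $L_{-1}$, and each receives a \emph{name} of its own. The name of any other edge consists of the state of its round, its position in the round and, for left rounds only, the set of vanishing counters. A multiplication by $s_j^{\pm1}$ is \emph{executed} at the first vertex of its round on $L_j$. A truncation or a reset is executed at the vertex of its round on $L_{-1}$.

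The \emph{standard picture} $\Pi$ labels each point $(X,Y)$ with the signs of $X-iY$ for $-1\le i\le m$, with the sign of $X-\varphi(Y)$, with the name of the edge through it, if any, and, if it is a lattice point of $L_0$, with the residue of $Y$ modulo $dP$. The name of an edge determines its slope and the instruction, if any, executed at its upper end. Together with the label of that end, it determines the name of the next edge.

A \emph{picture} is any map $\Xi$ from $\R^2$ to the finite set of labels. Its \emph{$r$-window} at $z\in\Z^2$ is the restriction of $\Xi(z+\cdot)$ to $[-r,r]^2$. For each $r$, the picture $\Pi$ has finitely many $r$-windows, because its vertices are lattice points and its lines and edges have finitely many rational directions. Let $\XX_r$ be the set of pictures all of whose $r$-windows are $r$-windows of $\Pi$. Translations are always by vectors of $\Z^2$.

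\begin{lemma}\label{l:pictures}
Every $\Xi\in\XX_{T_0+1}$ is either a translate of $\Pi$ or \emph{degenerate}, in the following sense: it has at most one line and at most one wire, and it has exactly one vertex if both are present and none otherwise. Up to translation, there are finitely many degenerate pictures in $\XX_{T_0+1}$.
\end{lemma}

\begin{proof}
On each window, the $i$-th sign of $\Xi$ is the sign of $X-iY-l$ for some integer $l$. So it is constant in the direction $(i,1)$. Along horizontal lines it is non-decreasing, has at most one zero, and cannot change without a zero. Hence it is either a non-zero constant or globally the sign of some $X-iY-l$, in which case we say that $\Xi$ has the line $i$.

The sign relative to the wire behaves in the same way along horizontal lines. On each window, its zero set is part of the graph of a piecewise linear function of $Y$ with slopes bounded by $2m$. So any zero continues indefinitely upwards and downwards. Thus this sign is either a non-zero constant or the sign relative to a single graph over the whole $Y$-axis, the wire of $\Xi$. The rules on vertices, names, slopes, and consecutive residues can be checked in windows, so they hold in $\Xi$.

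Suppose that $\Xi$ has two lines. They meet, and the origin is the only point of $\Pi$ on two lines. After a translation, $\Xi$ and $\Pi$ have the same $(T_0+1)$-window at the origin. Then they have the same lines and residues, and the same two edges at $(0,T_0)$. An edge continues until it meets a line, and the name of the next edge is then determined. By induction the two wires agree above $(0,T_0)$. They also agree below it, since only the first initial edge can precede the second. Hence $\Xi=\Pi$.

Suppose that $\Xi$ has at most one line. No edge is parallel to it, so there is at most one vertex, and a wire without vertices would cross it. Thus $\Xi$ is degenerate. Its wire and its line, when present, pass through lattice points. Up to translation, $\Xi$ is therefore determined by its constant signs, the index of its line, one residue, and at most two names.
\end{proof}

We fix finitely many \emph{representatives} of the degenerate pictures. We place the origin at the vertex if there is one, and otherwise on the line or on the wire, if present. For a representative $\Xi$, let $Z(\Xi,r)$ be the set of $z\in\Z^2$ at which $\Pi$ has the same $r$-window as $\Xi$ has at the origin. These sets decrease as $r$ grows.

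\subsection{Valuations}

We attach elements of $S$ to the points $z\in\Z^2$. For $1\le i\le m$, let $\bar x_i(z)=s_i$ if $z\in L_i$, and $\bar x_i(z)=1$ otherwise. If $z$ is on the wire, let $\bar y(z)$ be the content of the register after the instructions executed strictly below $z$; otherwise let $\bar y(z)=1$.

We fix an integer $R>T_0$, larger than the distance between any two consecutive lattice points of the wire, and so large that the following holds.
\begin{itemize}
\item[$(*)$] For each representative $\Xi$, each of the following statements, if true for $r=R$, is true for all $r$: the set $Z(\Xi,r)$ is non-empty; it contains some $z$ with $\bar y(z)\nleq1$; it contains some $z$ with $\bar y(z)\ngeq1$.
\end{itemize}
This is possible because there are finitely many statements, each monotone in $r$.

\begin{definition}\label{d:valuation}
A \emph{valuation} of $\Xi\in\XX_R$ in an $\ell$-group $K$ consists of maps $x_1,\dots,x_m,y\colon\Z^2\to K$ that satisfy the following conditions at every $z$.
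\begin{enumerate}[label=(V\arabic*), ref=V\arabic*]
\item\label{V1} $x_i(z+(i,1))=x_i(z)\ge1$, and $x_i(z)=1$ unless $z$ is on the line $i$.
\item\label{V2} $y(z)=1$ if $z$ is off the wire or on an initial edge.
\item\label{V3} Let $z$ be on the wire and $z'$ the next lattice point on it. If no instruction is executed at $z$, then $y(z')=y(z)$. Otherwise $y(z')$ is the result of applying the instruction to $y(z)$, with $x_j(z)$ in place of $s_j$; for a reset we also require $y(z)\le1$.
\item\label{V4} If $\bar y\le1$ at all points where $\Pi$ has the same $R$-window as $\Xi$ has at $z$, then $y(z)\le1$. The same holds with $\ge$ in place of $\le$.
\end{enumerate}
\end{definition}

The conditions at $z$ are finitely many equations, determined by the $R$-window at $z$. The maps $\bar x_i,\bar y$ form a valuation of $\Pi$ in $S$. The next result says that this one reproduces the local behavior of all the others.

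\begin{proposition}\label{p:valuations}
Let $x_1,\dots,x_m,y$ be a valuation of $\Xi\in\XX_R$ in $K$.
\begin{enumerate}
\item\label{p:valuations:1} For some $z_0$, all values lie in the $\ell$-subgroup generated by the values at $z_0$.
\item\label{p:valuations:2} For every $r\ge1$ there is $\zeta\in\Z^2$ at which $\Pi$ has the same $r$-window as $\Xi$ has at the origin. Moreover, let $t$ be a term in the values $x_i(z),y(z)$ with $z\in[-r,r]^2$. If $t\ne1$ in $K$, then $\zeta$ can be chosen so that $t\neq1$ in $S$ when these are replaced by $\bar x_i(\zeta+z),\bar y(\zeta+z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Translating $\Xi$ and enlarging $r$, we may assume that $\Xi$ is $\Pi$ or a representative. We prove both items with $z_0=0$.

Let $\Xi=\Pi$. By \eqref{V1}--\eqref{V3}, $x_i$ is constant on $L_i$, and $y$ records the run of the program on $x_1(0),\dots,x_m(0)$, in which all resets are legal. By \Cref{l:program}\eqref{l:program:1}, the valuation is the image of $\bar x_i,\bar y$ under a homomorphism $S\to K$. Both items follow, with $\zeta=0$.

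Let $\Xi$ be a representative. Set $\eta=y(0)$ and, if $\Xi$ has a line $i\ge1$, set $\gamma=x_i(0)\ge1$. By \eqref{V1}--\eqref{V3}, $x_i=\gamma$ on that line, $y=\eta$ on the wire up to the origin, and above the origin $y$ is a fixed term in $\gamma$ and $\eta$. All other values are $1$. This proves Item 1.

Since $\Xi\in\XX_R$, condition $(*)$ gives $Z(\Xi,r)\neq\emptyset$. For $\zeta$ in this set, the values of $\bar x_j,\bar y$ on $\zeta+[-r,r]^2$ are given by the same terms, evaluated at $s_i$ and $\bar y(\zeta)$. Writing $t=t'(\gamma,\eta)$, we must find $\zeta\in Z(\Xi,r)$ with $t'(s_i,\bar y(\zeta))\ne1$. There are three cases.

Suppose that $\Xi$ has no line $i\ge1$, so that $t=t'(\eta)$. In a faithful action of $K$, the element $t'(\eta)$ moves some point. Then $\eta$ moves this point too, say upwards, the other case being symmetric. Its orbit under $\eta$ is a copy of $\Z$, so $t'$ does not vanish at the positive generator of the $\ell$-group $\Z$. As $\eta\nleq1$, conditions \eqref{V4} and $(*)$ give $\zeta\in Z(\Xi,r)$ with $\bar y(\zeta)\nleq1$. In a faithful action of $S$, the element $\bar y(\zeta)$ moves some point upwards, and $t'(\bar y(\zeta))$ moves that point.

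Suppose that $\Xi$ has a line $i\ge1$ and no wire. Then $\eta=1$ and $\bar y(\zeta)=1$ for all $\zeta\in Z(\Xi,r)$. By \Cref{l:partners}, $t'(\gamma,1)\ne1$ implies $t'(s_i,1)\ne1$.

Finally, suppose that $\Xi$ has a line $i\ge1$ and a wire. Its $R$-window at the origin is that of $\Pi$ at a vertex of a right round, which emits some multiplication $\mu$. The rounds emitting $\mu$ are dilations of each other, and their edges have the same names because $\mu$ has a single output state. Let $\zeta$ range over the corresponding vertices of these rounds. As $T_n\to\infty$, the $r$-window at $\zeta$ eventually meets no other vertex and no other line, so $\zeta\in Z(\Xi,r)$. Now $\bar y(\zeta)$ is either always the content of the register just before $\mu$, or always the content just after it. By \Cref{l:program}\eqref{l:program:2}, we can choose $\zeta$ with $\bar y(\zeta)=r_i$. By \Cref{l:partners}, $t'(s_i,r_i)\neq1$.
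\end{proof}

\section{Finitely presented counterexamples}\label{sec:fp}

We now convert the local rules into a finite presentation. Let $C$ be the finite set of $R$-windows of $\Pi$. We use the letters
\[
\sigma_1,\ \sigma_2,\ \sigma_3,\qquad \se_c\ \ (c\in C),\qquad \sx_1,\dots,\sx_m,\ \sy.
\]

\begin{definition}\label{d:layered}
Let $\Xi\in\XX_R$ have a valuation in $\Aut(\Lambda)$, for a non-empty chain $\Lambda$. A point $(n_1,n_2,n_3,\lambda)$ of $\Z^3\times\Lambda$ has \emph{site} $z\in\Z^2$ if $(n_1,n_2)=2z$. In the associated \emph{layered action} on $\Z^3\times\Lambda$ the letters act as follows, fixing all points not mentioned.
\begin{itemize}
\item $\sigma_1$ adds $1$ to $n_1$, and $\sigma_2$ adds $1$ to $n_2$ if $n_1$ is even.
\item $\sigma_3$ adds $1$ to $n_3$ if the point has a site.
\item $\se_c$ adds $1$ to $n_3$ if the point has a site at which $\Xi$ has $R$-window $c$.
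\item $\sx_i$ and $\sy$ apply $x_i(z)$ and $y(z)$ to $\lambda$ if the point has site $z$ and $n_3$ is even.
\end{itemize}
\end{definition}

Fix a faithful action of $S$ on a chain $\Lambda_0$. The \emph{standard action} is the layered action on $\Z^3\times\Lambda_0$ given by $\Pi$ and $\bar x_i,\bar y$. Let $H$ be the $\ell$-subgroup of $\Aut(\Z^3\times\Lambda_0)$ generated by the letters.

\begin{lemma}\label{l:H}
\mbox{}\begin{enumerate}
\item\label{l:H:1} $S$ embeds into $H$.
\item\label{l:H:2} A pattern that occurs in some layered action occurs in the standard one.
\item\label{l:H:3} The set of patterns occurring in the standard action is recursively enumerable relative to the word problem of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. The window $c_0$ of $\Pi$ at the origin occurs nowhere else. So $\sx_i\wedge\se_{c_0}$ acts as $s_i$ on each copy $\{(0,0,2n)\}\times\Lambda_0$ of $\Lambda_0$, and trivially elsewhere.

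Item 2. In a layered action, a word $w$ sends $(\mathbf{n},\lambda)$ to $(\mathbf{n}_w,\tilde w\lambda)$, where $\tilde w$ is a word in the values $x_i(z),y(z)$. Both $\mathbf{n}_w$ and the formal word $\tilde w$ are computed from $w$, $\mathbf{n}$, and finitely many windows of $\Xi$. A pattern $W$ occurs at $(\mathbf{n},\lambda)$ if and only if $\mathbf{n}_w\ge\mathbf{n}$ for all $w\in W$, and
\[
V=\{\tilde w\mid w\in W,\ \mathbf{n}_w=\mathbf{n}\}
\]
is empty or occurs at $\lambda$. Assume that this is so, and let $[-r,r]^2$ contain all the windows and points involved. Take $\zeta$ from \Cref{p:valuations}\eqref{p:valuations:2}, with $t=V^+$ if $V\neq\emptyset$. Adding $2\zeta$ to $(n_1,n_2)$ preserves order and parities. Hence $W$ occurs in the standard action at $(\mathbf{n}+(2\zeta,0),\lambda_0)$ for some $\lambda_0\in\Lambda_0$.

Item 3. The windows of $\Pi$ are computable, and so are terms for $\bar x_i(z)$ and $\bar y(z)$. By the criterion above, for each $\mathbf{n}\in\Z^3$ the word problem of $S$ decides whether $W$ occurs at some $(\mathbf{n},\lambda_0)$.
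\end{proof}

For $z=(z_1,z_2)\in\Z^2$ and a term $t$, we write $\sigma^{[z]}=\sigma_1^{2z_1}\sigma_2^{2z_2}$ and $t^z=(\sigma^{[z]})^{-1}\,t\,\sigma^{[z]}$. We abbreviate $|\sx_1|\vee\dots\vee|\sx_m|\vee|\sy|$ by $\sigma_4$, and consider the following finite set of relations.
\begin{enumerate}[label=(R\arabic*), ref=R\arabic*]
\item\label{R1} $\sigma_{j+1}\le\sigma_j$ and $\sigma_{j+1}\wedge\sigma_j^{-1}\sigma_{j+1}\sigma_j=1$, for $j=1,2,3$.
\item\label{R2} $\sigma_1^2$ commutes with $\sigma_2$ and $\sigma_3$; $\sigma_2^2$ commutes with $\sigma_3$; $\sigma_3^2$ commutes with $\sy$ and all $\sx_i$.
\item\label{R3} $\bigvee_c\se_c=\sigma_3$, and $\se_c\wedge\se_{c'}=1$ for $c\ne c'$.
\item\label{R4} $\se_c\wedge\se_{c'}^z=1$ whenever $z\in\{(1,0),(0,1)\}$ and the windows $c$, placed at $0$, and $c'$, placed at $z$, disagree on their overlap.
\item\label{R5} $\se_c\wedge|\hat t|=1$ for each equation $t=1$ that \Cref{d:valuation} imposes at the origin when the window there is $c$. Here $\hat t$ is obtained from $t$ by replacing $x_i(z),y(z)$ with $\sx_i^z,\sy^z$.
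\end{enumerate}
In the standard action, $\se_c^z$, $\sx_i^z$, and $\sy^z$ act at site $z'$ as $\se_c$, $\sx_i$, and $\sy$ do at site $z'+z$. With this in mind, all the relations are read off \Cref{d:layered}, so they hold in $H$.

\begin{proposition}\label{p:presentation}
The relations \eqref{R1}--\eqref{R5} present $H$.
\end{proposition}

\begin{proof}
Let the letters act on a chain so as to satisfy the relations, and let a pattern $W$ occur at a point. By \eqref{F1} and \Cref{l:basic}, it suffices to show that $W$ occurs in the standard action. We may replace the chain with the orbit $O$ of that point under the group generated by the letters.

Suppose first that $\sigma_3$ is trivial on $O$. Then so are the $\se_c$, the $\sx_i$, and $\sy$. Choose $q\in\supp(\sigma_2)$ if this set is non-empty, and any $q\in O$ otherwise. Consider the map
\[
\Z^3\times\Lambda_0\to O,\qquad(n_1,n_2,n_3,\lambda)\mapsto\sigma_1^{n_1}\sigma_2^{n_2}q.
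\]
It is onto, preserves $\le$, and commutes with the letters. This is clear if $\sigma_2$ is trivial, and otherwise it follows from \Cref{l:layers} for $\sigma_1$ and $\{\sigma_2\}$. Strict inequalities lift along such a map, so $W$ occurs in the standard action.

Now suppose that there is $q\in\supp(\sigma_3)$. We show that $O$ is isomorphic to a layered action, which is enough by \Cref{l:H}\eqref{l:H:2}. By \eqref{R2}, the elements $\sigma^{[z]}$ commute with each other and with $\sigma_2,\sigma_3$. Let $\cA$ consist of $\sigma_3$ and all $\se_c^z,\sx_i^z,\sy^z$. The absolute value of each of its members is at most $\sigma_3$. Let $\Delta$ be the orbit of $q$ under the group generated by $\cA$. By \eqref{R1}, \Cref{l:layers} applies to $\sigma_2$ and $\cA$, and also to $\sigma_1$ and $\cA\cup\{\sigma_2\}$. We obtain an isomorphism of chains
\[
\Z^2\times\Delta\to O,\qquad(n_1,n_2,p)\mapsto\sigma_1^{n_1}\sigma_2^{n_2}p,
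\]
under which $\sigma_1$ and $\sigma_2$ act as in \Cref{d:layered}. Every other letter $v$ is trivial where $n_1$ or $n_2$ is odd. Where $(n_1,n_2)=2z$, it acts on $\Delta$ as $v^z$.

The set $\Delta$ lies in the convex hull of the orbit of $q$ under $\sigma_3$. Fix $z$. By \eqref{R3}, the elements $\se_c^z$ have disjoint supports and their product is $\sigma_3$. So exactly one of them moves $q$, say the one with $c=\chi(z)$. By \Cref{l:component}, it agrees with $\sigma_3$ on $\Delta$ and moves every point of $\Delta$; the others are then trivial on $\Delta$. By \eqref{R4}, the windows $\chi(z)$ at adjacent points agree on their overlaps, so they are the windows of a picture $\Xi\in\XX_R$. Conjugating \eqref{R5} by the elements $\sigma^{[z]}$, we see that the restrictions of $\sx_i^z,\sy^z$ to $\Delta$ form a valuation of $\Xi$ in $\Aut(\Delta)$.

It remains to split $\Delta$, which is a single orbit under $\sigma_3$ and these values. By \Cref{p:valuations}\eqref{p:valuations:1}, the union $U\subseteq\Delta$ of the supports of the values is $\Delta\cap\supp(\sigma_4^{z_0})$ for some $z_0$. By \eqref{R1}, $U$ is disjoint from $\sigma_3U$, and by \eqref{R2} all values commute with $\sigma_3^2$. If $U=\emptyset$, let $\Lambda=\{q\}$. Otherwise let $\Lambda$ be the orbit of a point of $U$ under the group generated by the values, and apply \Cref{l:layers} to $\sigma_3$. In both cases $(n_3,\lambda)\mapsto\sigma_3^{n_3}\lambda$ is an isomorphism $\Z\times\Lambda\to\Delta$. Under it, the values act through their restrictions to $\Lambda$ where $n_3$ is even, and trivially where $n_3$ is odd. These restrictions form a valuation of $\Xi$ in $\Aut(\Lambda)$, and $O$ is the associated layered action.
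\end{proof}

\begin{theorem}\label{t:clapham}
Every finitely generated, recursively presented $\ell$-group $G$ embeds into a finitely presented $\ell$-group whose word problem has the same Turing degree as that of $G$.
\end{theorem}

\begin{proof}
By \Cref{l:H}\eqref{l:H:1} and \Cref{p:presentation}, $G$ embeds into the finitely presented $\ell$-group $H$. So the word problem of $G$ reduces to that of $H$. Conversely, the terms equal to $1$ in $H$ can be enumerated from the presentation. By \Cref{l:basic} and \Cref{l:H}\eqref{l:H:3}, the other terms can be enumerated relative to the word problem of $G$.
\end{proof}

\begin{corollary}\label{c:fp}
There is a finitely presented $\ell$-group $H_0$ with solvable word problem such that:
\begin{enumerate}
\item $H_0$ embeds into no finitely generated simple $\ell$-group with solvable word problem, and in particular into no finitely presented simple $\ell$-group.
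\item\label{c:fp:2} The free product of $H_0$ and $\Z$ has unsolvable word problem.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply \Cref{t:clapham} to $G_0$, and use \Cref{t:main} and \Cref{p:free-product}.
\end{proof}

\begin{remark}\label{r:PT}
Powell and Tsinakis asked in which varieties of $\ell$-groups free products preserve the solvability of the word problem \cite[Problem 1.36]{BGKM}. By \Cref{p:free-product}, preservation fails for finitely generated factors in every variety that contains the metabelian $\ell$-groups. By \Cref{c:fp}\eqref{c:fp:2}, in the variety of all $\ell$-groups it fails even for finitely presented factors. The comment on that problem in \cite{BGKM} reports a positive answer for the variety of all $\ell$-groups, citing a work of Glass that we have not seen. Our results show that this report cannot be correct for the word problem in the full language of $\ell$-groups.
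\end{remark}

\end{document}
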